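\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\by}{\mathbf{y}}

\title[Arc slides from saddle maps]{Arc slides from saddle maps in higher-dimensional Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
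\keywords{Higher-dimensional Heegaard Floer homology, Khovanov homology}
\subjclass[2020]{Primary 53D40; Secondary 57K18.}

\begin{document}

\begin{abstract}
We give a short proof of Yuan's theorem that the higher-dimensional Heegaard Floer group $Kh^\sharp$ of a braid, defined in a $2n$-dimensional Milnor fiber with $n=2$ or $n>3$, is a link invariant. Invariance under arc slides and under Markov stabilizations both follow from the triangularity of one saddle map. The only curves counted are disks that are constant in the fiber direction. For $n=2$ and links of several components we localize the coefficient ring, and an example shows that the graded statement is false over the original ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Floer-theoretic invariants of links and 3-manifolds are usually defined from a diagram, and the hardest step is often invariance under sliding one curve over another. In Heegaard Floer homology this rests on a count of holomorphic annuli \cite[\S9]{OS}, \cite[\S11]{Li}. In symplectic Khovanov homology \cite{SS} no count is needed, because a slide gives a Hamiltonian isotopy in a nilpotent slice.

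Colin, Honda and Tian \cite{CHT} introduced higher-dimensional Heegaard Floer homology and used it to define a group $Kh^\sharp$ from a $4$-dimensional Milnor fiber. Yuan \cite{Yu} extended the definition to dimension $2n$ and proved link invariance for $n=2$ and $n>3$. Both papers treat arc slides by counting annuli with point constraints. In \cite{Yu} this takes several degenerations of the base, explicit descriptions of the limiting disks, and gluing. Markov stabilization then needs gradient trees and a further gluing argument. The later treatment of handleslides in \cite{CHT2} also relies on counts with point constraints.

The aim of this paper is to obtain both moves from a single statement. Suppose that a diagram contains a crossingless circle, and join this circle to a neighboring arc by a band. The associated saddle map is bijective on the span of those generators which contain the unit of the circle (Proposition~\ref{merge}). If the circle lies outside the rest of the diagram, this is stabilization invariance. If $\bg$ and $\bg'$ differ by an arc slide, their diagram contains two nested circles, and one band turns either of $\bg,\bg'$ into the same system $\bd$. The proposition then says that the saddle classes $\bd\to\bg$ and $\bd\to\bg'$ factor through each other. As the endomorphism algebras are local, $\bg\cong\bg'$. No annulus is counted, and no signs have to be computed.

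The coefficient ring needs a comment. For $n>3$, and for knots when $n=2$, we prove the theorem of \cite{Yu} as stated there. For $n=2$ and links of several components, \cite{CHT,Yu} use a ring $\Lambda$ that is not a field. The argument in \cite{Yu} produces a nonzero multiple of the identity, which need not be invertible over $\Lambda$. In fact the graded $\Lambda$-module is not a link invariant (Proposition~\ref{example}). In this case we prove invariance over a localization of $\Lambda$. This implies invariance over the fraction field of $\Lambda$ and with untwisted coefficients.

We use the general foundations in \cite{CHT}, but none of the invariance results for $Kh^\sharp$ in \cite{CHT,Yu}. Filtering a triangle map by area to expose a closest-point map is an idea of Ozsv\'ath and Szab\'o \cite[\S9]{OS}. Birth and saddle maps come from Khovanov's theory \cite{Kh}, and were constructed for symplectic Khovanov homology by Waldron \cite{Wa}. The explicit spheres are those of Khovanov and Seidel \cite{KS}, and our energy estimate is modeled on the curvature arguments of \cite{Se1}. We are not aware of an earlier deduction of slide invariance from the saddle map.

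In Section~\ref{defs} we fix definitions, state the theorem, and study the projection of curves to the base. Section~\ref{model} contains the model calculation, and Section~\ref{saddle} applies it to the saddle map. Sections~\ref{slides} and~\ref{markov} treat arc slides and stabilizations. Section~\ref{ex}, on which nothing else depends, gives the example.

\section{Definitions and main results}\label{defs}

\subsection{The homology groups}
Fix a field $\F$, and let $n=2$ or $n>3$. For a polynomial $P$ with $2\kappa$ simple roots, let
\[
M=\{(x,z)\in\C^n\times\C : x_1^2+\dots+x_n^2=P(z)\},
\]
with its standard complex structure $J$ and Liouville form $\lambda$. This is the $A_{2\kappa-1}$ Milnor fiber, and $z$ is its Lefschetz fibration. Let $Q=\{v\in\C^n:\sum v_j^2=1\}$ and $S=Q\cap\R^n$. An arc $\gamma$ joining two roots and avoiding the others has the matching sphere
\[
L_\gamma=\{(\sqrt{P(z)}\,v,z): z\in\gamma,\ v\in S\}.
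\]
A \emph{system} is a set of $\kappa$ disjoint arcs, which we identify with its tuple of spheres. Two systems in general position form a \emph{diagram}, with \emph{crossings} and complementary \emph{regions}. Two spheres meet transversely in one point over a common endpoint. Over a crossing they meet cleanly in a copy of $S$, and we perturb them as in Section~\ref{base}.

The complex $CF(\bb,\ba)$ is freely generated by the $\kappa$-tuples of intersection points that use each sphere once. Let $D_m$ be the disk with $m+1$ boundary punctures. The differential $d$ and the product
\[
\mu_2\colon CF(\bb,\ba)\otimes CF(\bb',\bb)\to CF(\bb',\ba)
\]
count rigid $J^\lozenge$-holomorphic curves $u\colon\dot F\to D_m\times M$, for $m=1$ and $m=2$ respectively. Here $J^\lozenge$ is a small generic perturbation of the split complex structure. The boundary uses each sphere once. Going counterclockwise from the output, it runs through the systems in the order $\bb,\ba$ or $\bb',\bb,\ba$.

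A curve has weight $\pm\hbar^{\kappa-\chi(F)}e^A$. We have $\chi(F)\le\kappa$, with equality exactly when $F$ consists of $\kappa$ disks. The class $A$ of the capped-off curve lies in the quotient $\A$ of $H_2(M)$ by the spheres involved; one may also use any further quotient. For $n>2$ we have $\A=0$. For $n=2$, the group $H_2(M)$ consists of the integer combinations of roots with sum zero, and $[L_\gamma]=\pm\partial\gamma$. So a diagram of an $r$-component link has $\A\cong\Z^{r-1}$. Put
\[
\Bbbk=\F((\hbar)),\qquad \Lambda=\F[\A]((\hbar)),\qquad R=\Lambda_{\mathfrak m},
\]
where $\mathfrak m$ is the kernel of the map $\Lambda\to\Bbbk$ given by $e^A\mapsto1$. Thus $R$ is local with residue field $\Bbbk$, and $R=\Lambda=\Bbbk$ if $\A=0$. A series with leading term $\pm e^A\hbar^k$ is a unit of $\Lambda$.

We use the following standard facts. The first two are formal properties of the theory for exact Lagrangians; see \cite{CHT} and the review in \cite[\S2.1]{HTY}.
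\begin{enumerate}
\item[(F1)] The cohomology groups $HF(\bb,\ba)$, with the product $\mu_2$, are the morphism spaces of a category, independent of the almost complex structure. Hamiltonian isotopic tuples are isomorphic. Units and these isomorphisms come from continuation, as in \cite[\S8]{Se2}. For $\kappa=1$ and $\hbar=0$ this is ordinary Floer theory.
\item[(F2)] Grade the spheres, and let $|\by|$ be the sum of the degrees of the points of $\by$. Then
\begin{equation}\label{index}
\operatorname{ind}(u)=|\text{output}|-\textstyle\sum|\text{inputs}|-(n-2)(\kappa-\chi(F)).
\end{equation}
So the groups are relatively graded, with $|\hbar|=2-n$.
\item[(F3)] Isotopies of arcs lift to Hamiltonian isotopies of spheres, and motions of the roots lift to symplectomorphisms respecting the spheres up to Hamiltonian isotopy \cite[\S6]{KS}. Hence $HF(\bb,\ba)$ is unchanged if we isotope either system, or apply an orientation-preserving diffeomorphism of $\C$ to both.
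\end{enumerate}

Now place $\kappa$ roots on the line $\operatorname{Im}z=-1$ and the others at their complex conjugates. Let $\bg$ be the system of vertical segments. A braid $\sigma$ acts as a diffeomorphism supported in the lower half-plane, and
\[
Kh^\sharp(\widehat\sigma)=HF(\sigma(\bg),\bg).
\]
The following is \cite[Theorem 2.4]{Yu}, with coefficients as explained in the introduction.

\begin{theorem}\label{main}
Let $n=2$ or $n>3$, and let $\F$ be any field. The relatively graded $R$-module $Kh^\sharp(\widehat\sigma)$ does not depend on the choice of arcs and Lagrangian thimbles, and is unchanged by positive and negative Markov stabilizations. It is an invariant of the link $\widehat\sigma$.
\end{theorem}

\subsection{Projection to the base}\label{base}
We choose perturbations that keep the spheres over their arcs. Identify $Q$ with $T^*S$ so that its Liouville form $\lambda_Q$ is the canonical one. Let $f$ be the first coordinate on $S$, with maximum $v_+$ and minimum $v_-$, and let $S_\rho$ be the graph of $\rho\,df$. Near a crossing, along one of the two arcs, replace $S$ by $S_{\rho(z)}$ in the definition of $L_\gamma$. Here $\rho$ is a small bump function, equal to $\epsilon>0$ near the crossing and monotone on either side. The spheres now meet over the crossing transversely at $v_+$ and $v_-$.

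To justify this, let $s$ be a coordinate along the perturbed arc, extended so as to be constant on the arcs that cross it. On the perturbed sphere $\lambda$ is fiberwise exact. It is therefore an exact form plus $k\,ds$, with $k$ small and supported over the bump. Extend $k$ to $M$ and replace $\lambda$ by $\lambda-k\,ds$. All the spheres are then exact Lagrangians, and the new symplectic form still tames $J$. By Moser's argument, this is equivalent to a small Hamiltonian perturbation together with a small change of $J$.

We take $J^\lozenge$ to be split except over very small disks around the points where arcs meet. This suffices for regularity, because every component of a curve has an end there and is embedded near that end. The map $z\circ u$ is holomorphic outside the small disks. Its multiplicities on the regions, which form the \emph{domain} of $u$, are therefore nonnegative. They are the winding numbers of the boundary, so they are determined by the ends of $u$.

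\begin{lemma}\label{area}
Let $N$ be a finite disjoint union of closed disks whose interior contains $\bb$ and $\bb'$. There is a function $\ell$ on $\ba$, locally constant on $\ba\cap N$, with the following property. Write $\ell(\by)$ for the sum of its values under the points of $\by$. Then every strip or triangle curve with input $\by\in CF(\bb,\ba)$ and output $\by'$ has $\ell(\by')\ge\ell(\by)$, and equality forces the curve to lie over $N$.
\end{lemma}

\begin{proof}
Choose a $2$-form $\varpi\ge0$ on $\C$ that vanishes exactly on $N$. Since $N$ is a union of disks, $\varpi$ has a primitive vanishing on $N$. Let $\ell$ be a primitive of this $1$-form along each arc of $\ba$. By Stokes' theorem, $\ell(\by')-\ell(\by)=\int(z\circ u)^*\varpi$. Outside $N$ the map $z\circ u$ is holomorphic, and all ends lie over $N$. So the integral is nonnegative, and is positive if the curve leaves $N$.
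\end{proof}

\begin{corollary}\label{split}
If a diagram lies in a disjoint union of disks, its complex is the tensor product of the complexes of its parts. The complex of a diagram lying in a disk is unaffected by roots outside that disk.
\end{corollary}

\begin{proof}
Here $\ell$ is constant on each arc, so all curves lie over the disks. A curve of index one consists of an index one curve over one disk and trivial strips over the others. For the second claim, let $P_1/P$ have no zeros or poles in the disk. Multiplying $x$ by $\sqrt{P_1/P}$ identifies the two fibrations over the disk holomorphically, together with their spheres.
\end{proof}

An \emph{arc slide} of $\gamma_1$ over $\gamma_0$ replaces $\gamma_1$ by an arc $\gamma_1'$ such that $\gamma_1\cup\gamma_1'$ bounds a bigon which contains $\gamma_0$ and meets no other arc. We push the unchanged arcs off themselves with their endpoints fixed, so that each one bounds a thin bigon with its copy.

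\begin{lemma}\label{zero}
If $\bg'$ is such a pushoff of $\bg$, or is obtained from $\bg$ by an arc slide, then the differential of $CF(\bg,\bg';\Lambda)$ vanishes.
\end{lemma}

\begin{proof}
By Corollary~\ref{split} we need only consider one bigon or two nested bigons. Writing $x=\sqrt P\,v$, the holomorphic volume form of $M$ is $P^{(n-2)/2}dz\wedge\Omega_Q$. So the phase of $L_\gamma$ is $\arg\dot\gamma+\frac{n-2}{2}\arg P$ up to a constant. The two corners of a thin bigon differ in degree by $n$. Hence those of a bigon enclosing $k$ roots differ by $n+k(n-2)$. Here $k$ is $0$ or $2$.

The surface $F$ has one boundary circle for each bigon, so $\kappa-\chi(F)$ is even. By \eqref{index}, a curve that changes two points of a generator, or none, has even index. A curve that changes one point has a bigon as its domain, so its index is congruent to $n$ modulo $2n-4$. As $n\ne3$, the index is never $1$.
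\end{proof}

\section{A model calculation of polygons}\label{model}

In the next lemma, $\Pi\subset\C$ is an embedded polygon whose sides lie on arcs. Each of its corners is a root or a convex corner at a crossing, and it contains no other root. We consider only curves whose source is a disk, and we count strips up to translation.

\begin{lemma}\label{polygon}
For $J^\lozenge$ close to the split structure, the following hold.
\begin{enumerate}
\item Let $\Pi$ be a bigon or quadrilateral region of a diagram $(\bb',\bb)$. Suppose that exactly one corner is a crossing, that this corner is an output, and that the only perturbation on $\partial\Pi$ is that of $\bb'$ at this corner. Then there is exactly one curve with domain $\Pi$ and output $v_+$, and it has index $1$. Curves with output $v_-$ have index $n$.
\item Let $\Pi$ be a triangle for $(\bb',\bb,\ba)$ that contains no region of any of the three diagrams. Suppose that the corner opposite $\ba$ is a root and the other two are crossings. Suppose also that $\rho=\epsilon$ on the $\ba$-side and $\rho=0$ on the other sides. Then there is exactly one curve from $v_+$ to $v_+$ and exactly one from $v_-$ to $v_-$, both rigid. There is none from $v_+$ to $v_-$.
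\item If arcs of $\bb',\bb,\ba$ leave a root in clockwise order, there is exactly one triangle with all corners at that root, and it is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
We first use the split structure. A disk with $2$ or $3$ punctures is isomorphic to $D_1$ or $D_2$. A disk with $4$ punctures double covers $D_1$, with alternate punctures going to the two ends, in exactly one way up to translation. So we are counting holomorphic polygons in $M$.

In (1) and (2), such a polygon projects biholomorphically to $\Pi$. It therefore has the form $(\sqrt{P(z)}\,g(z),z)$, where $g$ is a holomorphic map to $Q$ with boundary values in $S_{\rho(z)}$. At a root corner, of angle $\phi<2\pi$, take a half-plane coordinate $\zeta$. There $g$ has real boundary values and is $o(|\zeta|^{-\phi/2\pi})$, so the singularity is removable by reflection. The energy of $g$ is
\[
E(g)=\int_{\partial\Pi}g^*\lambda_Q=\int_{\partial\Pi}\rho\,d(f\circ g),
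\]
where $f$ is pulled back to $T^*S$.

In (1), $\rho$ decreases from $\epsilon$ to $0$ along the side leaving the crossing. If the output is $v_+$, integration by parts gives
\[
E(g)=\int\big(f\circ g-f(v_+)\big)\,|d\rho|\le0,
\]
so $g\equiv v_+$. In (2), $E(g)=\epsilon\big(f(\text{output})-f(\text{input})\big)$. Thus $g$ is constant when input and output agree, and does not exist from $v_+$ to $v_-$. In (3) the domain is zero, so the polygon is constant.

We check regularity. A solution with $g\equiv v_\pm$ lies in the Riemann surface $\Sigma=\{x_2=\dots=x_n=0\}$. Its linearization splits into a part tangent to $\Sigma$ and $n-1$ identical scalar problems. Angles at roots are halved in $\Sigma$, so the tangent part belongs to a convex polygon in a surface, which is regular and rigid \cite[\S13]{Se2}.

The scalar problem has boundary values in $\sqrt P\,e^{i\vartheta}\R$, where $\vartheta$ is small and jumps only at the crossings. Divide by $\sqrt P\,e^h$, with $h$ holomorphic and $\operatorname{Im}h=\vartheta$ on the boundary. We obtain $\bar\partial$ on a disk with real boundary values, and with a vanishing condition at each corner where $e^h$ is unbounded. With no such condition this operator is onto with kernel $\R$, and with one it is bijective. In (2) the two jumps are opposite, so there is exactly one condition. In (1) the jump changes sign between $v_+$ and $v_-$, so there is a condition for exactly one of them. This is $v_+$, since that solution is isolated. The index for $v_-$ is therefore larger by $n-1$.

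In (3) the linearization consists of $n$ scalar problems, whose three corner angles sum to $\pi$. Each is bijective.

Finally we perturb $J$. Exactness excludes bubbles. By the hypotheses on $\Pi$, the extra levels of a broken curve have zero domain, so they are strips in the fibers over the corners. The energy computation applies to the whole broken curve and shows that these strips are constant. By Gromov compactness and regularity, the counts persist for nearby $J^\lozenge$.
\end{proof}

\section{The saddle map}\label{saddle}

Consider a diagram $(\bb,\ba)$ with arcs numbered $0,\dots,\kappa$, in which $\beta_0\cup\alpha_0$ bounds a bigon meeting no other arc. Let $e$ be the corner of lower degree. In ordinary Floer theory it represents an isomorphism $L_{\beta_0}\cong L_{\alpha_0}$. Let $C_e\subset CF(\bb,\ba)$ be the span of the generators containing $e$.

Let $c$ be an arc outside the bigon, from the interior of $\beta_1$ to the interior of $\beta_0$, and otherwise disjoint from the diagram. Band surgery along $c$ turns $\bb$ into a system $\bb^c$. We use coefficients in $\Lambda$, where $\A$ is any quotient of $H_2(M)$ in which the spheres of all three systems vanish.

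\begin{proposition}\label{merge}
After an isotopy of $\bb^c$, there is a homogeneous cocycle $\theta\in CF(\bb^c,\bb)$ such that the cochain map
\[
\mu_2(\,\cdot\,,\theta)\colon CF(\bb,\ba)\to CF(\bb^c,\ba)
\]
restricts to a bijection $C_e\to CF(\bb^c,\ba)$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[thick] (0,0)--(8,0);
\draw[thick] (3.4,-1.5)--(4.8,-1.5);
\draw[red,thick] (0,0) .. controls (0.8,0.5) and (2.4,0.6) .. (3.1,0)
  .. controls (3.4,-0.3) and (3.4,-1) .. (3.4,-1.5);
\draw[red,thick] (4.8,-1.5) .. controls (4.8,-0.7) and (4.9,-0.45) .. (5.6,-0.45)
  .. controls (6.6,-0.45) and (7.4,-0.4) .. (8,0);
\draw[blue] (3.4,-1.5) to[bend right=45] (4.8,-1.5);
\draw[blue] (1.5,-0.8)--(1.5,0.9) (6.5,-0.9)--(6.5,0.8) (0,0)--(-0.7,0) (8,0)--(8.7,0);
\draw[dashed] (4.1,0)--(4.1,-1.5);
\fill (0,0) circle (1.6pt) node[below] {$l_1$};
\fill (8,0) circle (1.6pt) node[above] {$r_1$};
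\fill (3.4,-1.5) circle (1.6pt) node[left] {$p$};
\fill (4.8,-1.5) circle (1.6pt) node[right] {$q$};
\node at (3.3,0.22) {$o_1$};
\node at (4.28,-0.6) {$c$};
\node at (5.3,0.25) {$\beta_1$};
\node at (3.8,-1.28) {$\beta_0$};
\node[red] at (2.3,0.65) {$\beta^l$};
\node[red] at (5.7,-0.75) {$\beta^r$};
\node[blue] at (4.1,-2.03) {$\alpha_0$};
\end{tikzpicture}
\caption{The arcs in $N_1$: $\bb$ is black, $\bb^c$ is red, and the pieces of $\ba$ are blue.}
\label{fig}
\end{figure}

\begin{proof}
\emph{Step 1: the position of $\bb^c$.} Draw each $\beta_i$, $i\ge1$, horizontally from $l_i$ to $r_i$, with $c$ leaving $\beta_1$ downward. For $i\ge2$, let $\beta_i^c$ leave $l_i$ just above $\beta_i$, cross it once at a point $o_i\notin\ba$, and reach $r_i$ from just below. The two new arcs are drawn in Figure~\ref{fig}. The arc $\beta^l$ leaves $l_1$ just above $\beta_1$, crosses it at $o_1$ just before $c$, and follows $c$ to an endpoint $p$ of $\beta_0$. The arc $\beta^r$ starts at the other endpoint $q$, follows $c$ back, and runs just below $\beta_1$ to $r_1$.

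Choose disjoint thin disks $N_i\supset\beta_i$, $i\ge1$, containing these arcs, with $N_1$ also containing $c$ and the bigon between $\beta_0$ and $\alpha_0$. Let $N$ be their union, and call the components of $\ba\cap N$ \emph{pieces}. A piece other than $\alpha_0$ either ends at $l_i$ or $r_i$, or crosses $N_i$ transversally. It lies to the left or to the right of $o_i$. We perturb $\bb^c$ at each $o_i$. We perturb each transversal piece with one bump, on whose plateau both of its crossings lie.

\emph{Step 2: the cocycle.} By Corollary~\ref{split}, $CF(\bb^c,\bb)$ is a tensor product over the $N_i$. The $i$th factor has four generators $\mathbf l_i,\mathbf r_i,\mathbf o_i^\pm$. For $i\ge2$ they are $l_i$, $r_i$ and the points $o_i^\pm$ over $o_i$ at $v_\pm$. For $i=1$ they are
\[
\mathbf l_1=\{l_1,q\},\qquad \mathbf r_1=\{p,r_1\},\qquad \mathbf o_1^\pm=\{o_1^\pm,q\}.
\]
There are two bounded regions in $N_i$, one on each side of $o_i$. They are the domains from $\mathbf l_i$ and from $\mathbf r_i$ to $\mathbf o_i^\pm$. All are bigons, except for the quadrilateral $o_1pqr_1$.

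No curve runs between $\mathbf l_i$ and $\mathbf r_i$, since its domain would be the difference of the two regions. By Lemma~\ref{polygon}(1), the coefficients of $\mathbf o_i^+$ in $d\mathbf l_i$ and $d\mathbf r_i$ have leading terms $\pm e^A\hbar^k$, so they are units. The ends of a curve determine its number of boundary circles, and hence the parity of $\chi(F)$. So curves to $\mathbf o_i^-$ have index congruent to $n$ modulo $2n-4$, and do not contribute. Consequently $\mathbf l_i+\lambda_i\mathbf r_i$ is a homogeneous cocycle for some unit $\lambda_i$. Set
\[
\theta=\bigotimes_{i\ge1}(\mathbf l_i+\lambda_i\mathbf r_i).
\]

\emph{Step 3: triangularity.} The \emph{type} of a generator of $C_e$ or of $CF(\bb^c,\ba)$ is the set of pieces under its points. It consists of $\alpha_0$ and one further piece in each $N_i$, and the same types occur in both modules. The function $\ell$ of Lemma~\ref{area} depends only on the type. A curve that does not increase $\ell$ lies over $N$. Its boundary on each $\alpha_j$ then stays in one piece, so it preserves the type. Hence the map is block triangular, and it suffices to show that the block of each type is invertible.

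\emph{Step 4: the diagonal blocks.} Fix a type and expand $\theta$. Suppose that a term uses $\mathbf r_i$ although the piece in $N_i$ is on the left, or $\mathbf l_i$ although it is on the right. The domain then has multiplicity $-1$ on the strip between $o_i$ and that piece, so the term contributes nothing. Up to a unit, the block is therefore given by the one remaining generator of $CF(\bb^c,\bb)$.

The entries of this block are power series in $\hbar$. Modulo $\hbar$, the curves counted are disjoint unions of triangles. So the reduced block is, up to signs of its entries, the tensor product of the following ordinary triangle counts.
\begin{itemize}
\item For a transversal piece, we get a triangular $2\times2$ matrix with diagonal entries $\pm e^A$, by Lemma~\ref{polygon}(2).
\item For a piece ending at $l_i$ or $r_i$, we get $\pm e^A$, by Lemma~\ref{polygon}(3).
\item For $\alpha_0$, we get multiplication by $e$ from $HF(L,L_{\beta_0})$ to $HF(L,L_{\alpha_0})$, where $L$ is $L_{\beta^l}$ or $L_{\beta^r}$. Both groups are free on a single intersection point, and $e$ is an isomorphism, so the count is a unit.
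\end{itemize}
The block is thus invertible modulo $\hbar$, and hence invertible.
\end{proof}

\section{Invariance under arc slides}\label{slides}

\begin{theorem}\label{slide}
Let $\bg'$ be obtained from any system $\bg$ by an arc slide. For every system $\bb$ there are isomorphisms of relatively graded $R$-modules
\[
HF(\bb,\bg)\cong HF(\bb,\bg'),\qquad HF(\bg,\bb)\cong HF(\bg',\bb).
\]
\end{theorem}

\begin{proof}
We first show that $\bg\cong\bg'$ over the field $\Bbbk$. Let $\gamma_1\cup\gamma_1'$ bound a bigon containing $\gamma_0$. Picture $\gamma_1$ as its left side, $\gamma_1'$ as its right side, and $\gamma_0$ as vertical, with the pushoff $\gamma_0'$ to its right. Let $\bd$ be obtained from $\bg$ by replacing $\gamma_0,\gamma_1$ with two arcs in the bigon, one joining their upper endpoints and one joining their lower endpoints. Up to isotopy, $\bd$ results both from a horizontal band surgery between $\gamma_1$ and $\gamma_0$, and from one between $\gamma_1'$ and $\gamma_0'$.

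Apply Proposition~\ref{merge} to $(\bg,\bg')$ and to $(\bg',\bg)$. Both complexes have zero differential by Lemma~\ref{zero}. We obtain classes $\theta\in HF(\bd,\bg)$ and $\theta'\in HF(\bd,\bg')$ such that
\[
HF(\bg,\bg')\xrightarrow{\ \cdot\,\theta\ }HF(\bd,\bg'),\qquad
HF(\bg',\bg)\xrightarrow{\ \cdot\,\theta'\ }HF(\bd,\bg)
\]
are surjections onto nonzero spaces. In particular $\theta,\theta'\ne0$, and there are homogeneous classes $\Phi,\Psi$ with
\[
\Phi\theta=\theta',\qquad\Psi\theta'=\theta.
\]
Then $\Psi\Phi\,\theta=\theta$ and $\Phi\Psi\,\theta'=\theta'$, so neither $\Psi\Phi$ nor $\Phi\Psi$ is nilpotent.

Compute $HF(\bg,\bg)$ with a pushoff. By Lemma~\ref{zero} it has a basis of generators, one of degree $0$ and the rest of positive degree. By \eqref{index}, the generators occurring in a product have degree at least the sum of the input degrees. Continuation maps likewise never lower the degree. So the generators of positive degree span a nilpotent ideal of codimension one, and every element is nilpotent or invertible. The same holds for $\bg'$. Hence $\Psi\Phi$ and $\Phi\Psi$ are invertible, and $\Phi$ is an isomorphism. This proves the theorem when $\A=0$.

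Now let $n=2$. The systems $\bg$ and $\bg'$ pair the roots in the same way, so they give the same group $\A$ with $\bb$. By Lemma~\ref{zero}, $\Phi$ is also a cocycle over $\Lambda\supset\Bbbk$. Multiplication by $\Phi$, on either side, is a map of bounded complexes of finitely generated free modules over the local ring $R$. It is a quasi-isomorphism over the residue field, and hence over $R$ by Nakayama's lemma.
\end{proof}

Return to the vertical system $\bg$. For a braid $\eta$, let $\bar\eta(z)=\overline{\eta(\bar z)}$. This is supported in the upper half-plane, so it commutes with all braids. Any other choice of arcs from the lower roots to the real axis, doubled by reflection, has the form $\bg'=\eta\bar\eta(\bg)$.

\begin{corollary}\label{conj}
Over $R$, the group $Kh^\sharp(\widehat\sigma)$ is independent of the choice of arcs and thimbles, and is unchanged when $\sigma$ is conjugated.
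\end{corollary}

\begin{proof}
If $\eta$ is a standard generator or its inverse, then $\eta\bar\eta(\bg)$ is an arc slide of $\bg$. Diffeomorphisms carry slides to slides. So every $\bg'=\eta\bar\eta(\bg)$ is related to $\bg$ by slides, and $\sigma(\bg')$ is related to $\sigma(\bg)$ in the same way. By (F3) and Theorem~\ref{slide},
\[
HF(\eta^{-1}\sigma\eta(\bg),\bg)\cong HF(\sigma(\bg'),\bg')\cong HF(\sigma(\bg),\bg).
\]
The Lagrangians over given arcs are determined up to Hamiltonian isotopy, so their choice is covered by (F1).
\end{proof}

\section{Invariance under Markov stabilization}\label{markov}

Add a vertical arc $\gamma_0$ to the left of $\bg$, outside the support of $\sigma$, and call the resulting system $\ba$. Let $\tau$ be the standard half twist exchanging the lower endpoints of $\gamma_0$ and $\gamma_1$.

\begin{theorem}\label{stab}
Over $R$, we have $HF(\sigma\tau^{\pm1}(\ba),\ba)\cong HF(\sigma(\bg),\bg)$.
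\end{theorem}

\begin{proof}
Let $\bb=\sigma(\ba)$. Since $(\tau\bar\tau)^{\pm1}(\ba)$ is an arc slide of $\ba$, the system $\sigma\tau^{\pm1}(\ba)$ is an arc slide of $\sigma\bar\tau^{\mp1}(\ba)=\bar\tau^{\mp1}(\bb)$. By Theorem~\ref{slide} we may use the latter.

Now $\bar\tau^{\mp1}$ is a half twist along the segment joining the upper endpoints of $\beta_0$ and $\beta_1$. Its effect on $\bb$ is a band surgery along an arc $c$. We obtain $c$ by sliding the two ends of the segment a little way down $\beta_0$ and $\beta_1$, both clockwise or both counterclockwise according to the sign. Push $\beta_0$, and the upper end of $\beta_1$, off $\ba$ to the side on which $c$ is attached. Then Proposition~\ref{merge} applies, with $\bb^c=\bar\tau^{\mp1}(\bb)$ up to isotopy.

The circle $\beta_0\cup\alpha_0$ lies in the unbounded region of the diagram $(\sigma(\bg),\bg)$. By Corollary~\ref{split},
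\[
CF(\bb,\ba)=CF(\sigma(\bg),\bg)\otimes CF(\beta_0,\alpha_0).
\]
Here the group $\A$ of the stabilized braid is identified with that of $\sigma$ by inclusion of roots. The last factor has zero differential by Lemma~\ref{zero}. So $C_e$ is a subcomplex isomorphic to $CF(\sigma(\bg),\bg)$, and the saddle map takes it isomorphically onto $CF(\bb^c,\ba)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Corollary~\ref{conj} and Theorem~\ref{stab} with Markov's theorem. All the isomorphisms used are homogeneous.
\end{proof}

\section{An example}\label{ex}

We show that $R$ cannot be replaced by $\Lambda$ in Theorem~\ref{main}. Let $n=2$ and $\F=\Z/2$. The braids $\sigma=\sigma_1^4\in B_2$ and $\sigma'=(\sigma_1\sigma_2\sigma_3)^2\in B_4$ both close to the torus link $T(2,4)=T(4,2)$. For this link $\Lambda=\F[t^{\pm1}]((\hbar))$, and the complexes are relatively $\Z$-graded. The ring $\Lambda$ is a principal ideal domain: an ideal is generated by any element whose leading coefficient generates the ideal of leading coefficients.

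\begin{proposition}\label{example}
Over $\Lambda$, the group $Kh^\sharp(\widehat\sigma)$ is nonzero in two degrees that differ by $7$, whereas any two generators of the complex of $\sigma'$ differ in degree by at most $6$.
\end{proposition}

\begin{proof}
Space the lower roots evenly on the unit circle and let the $\gamma_j$ run radially outward. The image $\beta_j$ of $\gamma_j$ spirals inward from the outer end of $\gamma_j$. It turns through the angle $4\pi$ for $\sigma$, and $\pi$ for $\sigma'$. We take the spirals to be counterclockwise; with the opposite sign convention, replace both braids by their mirrors.

\emph{Degrees.} For $n=2$ the phase is the tangent angle. Suppose $\beta_j$ meets $\gamma_i$ after turning through $\varphi$. Orient both inward. The lifted angle of $\gamma_i$ minus that of $\beta_j$ is $2k\pi+\psi$ with $0<\psi<\pi/2$. Here $2k\pi=\vartheta_i-\vartheta_j-\varphi$, where $\vartheta_i$ is the angle of $\gamma_i$. A common endpoint then has degree $2k+2$. The points $\check y,\hat y$ over a crossing $y$ have degrees $2k+1,2k+2$. The $\vartheta_i$ cancel in a generator. So the degree of a generator is a constant minus its \emph{depth}, where an endpoint or a point $\hat y$ contributes $\varphi/\pi$ to the depth, and a point $\check y$ contributes $\varphi/\pi+1$.

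For $\sigma'$, crossings occur only at $\varphi=\pi/2$. Each of the four points contributes between $0$ and $3/2$, which proves the second claim.

For $\sigma$, the outer endpoints form the only generator of depth $0$, and there is none of depth $1$. So the cohomology is nonzero in depth $0$. Let $y_j$, $w_j$, $z_j$ be the points of $\beta_j$ at $\varphi=2\pi,3\pi,4\pi$. The maximal depth is $8$. The generators of depths $8$ and $7$ are, respectively,
\begin{gather*}
G=\{z_1,z_2\},\qquad G'=\{\check w_1,\check w_2\};\\
W_1=\{\hat w_1,\check w_2\},\quad W_2=\{\check w_1,\hat w_2\},\quad Y_1=\{\check y_1,z_2\},\quad Y_2=\{z_1,\check y_2\}.
\end{gather*}

\emph{Three counts.} We use the Morse--Bott description of the crossings, and write $\doteq$ for equality up to a power of $t$. The first two counts are for a single strand, and give the relevant terms of $d$ modulo $\hbar$.
\begin{enumerate}
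\item[(a)] From $\check w_j$ to $\hat w_j$ there are two strips in the fiber $\C^*$. Their difference caps off to a sphere joining the two components of the link, which generates $\A$. The count is $\doteq1+t$.
\item[(b)] From $z_j$ to $\check y_j$ the domain is the bigon bounded by the last turn of $\beta_j$. It contains the other inner root. Put $x^\pm=x_1\pm ix_2$, so that $x^+x^-=P$ and the boundary condition is $|x^+|=|x^-|$. The sections are given by $x^+/x^-=e^{is}B^{\pm1}$, where $B$ is a Riemann map of the bigon vanishing at that root. They form two regular circles, as in \cite[\S2]{Se1}, each mapping bijectively to the circle over $y_j$. Their intersection numbers with the component $\{x^+=0\}$ of the singular fiber differ by one, so their classes differ by a generator of $\A$. The count is $\doteq1+t$.
\item[(c)] From $G$ to $W_1$ the domain is the central quadrilateral, which has no root in its interior. As in Lemma~\ref{polygon}, its sections have constant $g\in S^1$. They form one regular circle, mapping to the diagonal of the torus over $(w_1,w_2)$. So the coefficient $a$ of $W_1$ in $dG$ has leading term $\doteq\hbar$, and is a unit.
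\end{enumerate}

\emph{A class of depth $7$.} There is no curve from $Y_j$ to $\{\hat w_1,\hat w_2\}$, because the quadrilateral in (c) is properly contained in the bigon in (b). By (a), both $dW_j$ do involve $\{\hat w_1,\hat w_2\}$. So $d^2=0$ forces the $(W_1,W_2)$-components of $dG$ and $dG'$ to be proportional. Let $b$ be the coefficient of $W_1$ in $dG'$, and put $X=bG+aG'$. Then
\[
dX=m_1Y_1+m_2Y_2,\qquad m_j\doteq(1+t)^2\pmod\hbar,
\]
by (a), (b) and (c). The coefficient of $\{\check y_1,\check y_2\}$ in $d^2X=0$ gives
\[
m_1\nu_1+m_2\nu_2=0,\qquad \nu_j\doteq1+t\pmod\hbar.
\]
If $m_1$ and $m_2$ were coprime, $m_1$ would divide $\nu_2$, which their leading coefficients forbid. So they have a common divisor $m$ that is not a unit, and $dX/m$ is a cocycle of depth $7$.

The differential is injective in depth $8$, since it is so modulo $\hbar$. If $dX/m$ were exact, $m$ would therefore divide $X$, and hence the unit $a$. So the cohomology is nonzero in depth $7$.
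\end{proof}

\begin{thebibliography}{CHT25}

\bibitem[CHT20]{CHT} V.~Colin, K.~Honda and Y.~Tian, \emph{Applications of higher-dimensional Heegaard Floer homology to contact topology}, arXiv:2006.05701.

\bibitem[CHT25]{CHT2} V.~Colin, K.~Honda and Y.~Tian, \emph{Towards a symplectic Khovanov homology for links in fibered $3$-manifolds}, arXiv:2510.26164.

\bibitem[HTY22]{HTY} K.~Honda, Y.~Tian and T.~Yuan, \emph{Higher-dimensional Heegaard Floer homology and Hecke algebras}, arXiv:2202.05593.

\bibitem[Kho00]{Kh} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[KS02]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem[Lip06]{Li} R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. \textbf{10} (2006), 955--1096.

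\bibitem[OS04]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

\bibitem[Sei03]{Se1} P.~Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology \textbf{42} (2003), 1003--1063.

\bibitem[Sei08]{Se2} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, Z\"urich, 2008.

\bibitem[SS06]{SS} P.~Seidel and I.~Smith, \emph{A link invariant from the symplectic geometry of nilpotent slices}, Duke Math. J. \textbf{134} (2006), 453--514.

\bibitem[Wal09]{Wa} J.~W. Waldron, \emph{An invariant of link cobordisms from symplectic Khovanov homology}, arXiv:0912.5067.

\bibitem[Yua23]{Yu} T.~Yuan, \emph{A link invariant from higher-dimensional Heegaard Floer homology}, arXiv:2309.13241.

\end{thebibliography}

\end{document}
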